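# The Dynamical Exponent of the 2-Opt Algorithm and the Removal of Critical Slowing Down

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the 2-Opt algorithm slows down on a Travelling Salesman Problem with $N$ random cities, and show how the slow regime can be avoided. Ashok and Patra estimated from simulations that the onset comes after about $N^{2.07}$ trials. We prove that it comes after order $N^2$ trials, with no logarithmic correction, in every fixed dimension $d\ge2$. The expected number of moves accepted before a local optimum is reached is $\Theta(N)$ from a nearest-neighbour tour and $\Theta(N\log N)$ from a random tour. Finally, a deterministic choice of moves reaches a local optimum from any tour in $O(N\log^4N)$ expected time, the search for moves included.

**Keywords:** analysis of algorithms, travelling salesman problem, local search, dynamical critical exponent, zero-temperature dynamics

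## 1. Introduction

Anyone who runs a local search sees quick progress at first, followed by long stretches in which nearly every trial is rejected. To budget such a computation, one needs to know when this change occurs, how much work the algorithm really does, and whether the waiting is necessary.

Ashok and Patra [1] took up the first question for the 2-Opt algorithm, started from a nearest-neighbour tour through $N$ random cities in a square. They fitted the time of onset of critical slowing down to $t_c\sim N^z$, with $z=2.073\pm0.099$. They remarked that this is close to the order $N^2$ of the number of possible moves, and expected similar exponents in related problems.

We answer all three questions with proofs. The exponent is exactly $2$ in every dimension, and the number of accepted moves is determined up to a constant factor. The waiting can be removed, so that the entire computation takes nearly linear time. All three results rest on one energy function, adapted to the local irregularities of the cities.

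## 2. A brief sketch of the 2-Opt algorithm

Fix $d\ge2$. The cities are $N$ independent uniform points in $\Omega=[0,N^{1/d}]^d$. The choice of unit density does not affect the algorithm. Ties between distances have probability zero and are ignored.

Orient the tour. A *move* replaces two tour edges $e=(a,b)$ and $f=(p,q)$ by $ap$ and $bq$, reversing the segment between them. Its *gain* is

$$g=|ab|+|pq|-|ap|-|bq|,$$

and it is *improving* if $g>0$. Adjacent edges give $g=0$. A tour with no improving move is *2-optimal*.

A *trial* picks one of the $K=\binom N2$ pairs of edges uniformly and accepts the move if it is improving. We write $T_t$ for the tour after $t$ trials, $I(T)$ for the number of improving moves of $T$, and $M$ for the total number of accepted moves. The *nearest-neighbour tour* starts at any city, always proceeds to the nearest unvisited city, and finally returns to its start.

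We label an improving move so that

$$\ell=|ab|\ge s=|pq|,\qquad x=|ap|\le y=|bq|,$$

reversing the orientation if necessary. Then $x\le\ell$ and $x+y<2\ell$, and the four cities lie within $2\ell$ of one another. Put

$$w=s\ln(3\ell/s).$$

This increases with $s$ and satisfies $s\le w\le2\ell$. The move is *splitting* if $x\ge42w$.

## 3. Critical slowing down and the 2-Opt algorithm

In [1] the onset is read off from plotted response functions, and a theorem needs a definition. For fixed $\delta>0$ we take

$$t_c=\min\{t:\ I(T_t)\le\delta N\}.$$

This is the first time at which the mean wait for the next improvement is at least $(N-1)/(2\delta)$ trials. The exponent does not depend on $\delta$, once $\delta$ is small.

Below, expectations include the choice of cities, $N$ is large, and constants depend only on $d$. An arbitrary initial tour may depend on the cities.

**Theorem 1.** *There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. From every initial tour, $\mathbb E\,t_c\le CN^2/\delta$. From a nearest-neighbour tour or a uniformly random tour, for each fixed $0<\tau<1$,*

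$$\Pr(t_c\le\tau N^2)\le C\tau^{1/(d+1)}+o(1).$$

*For these two starts, therefore, $\mathbb E\,t_c=\Theta(N^2)$ and $\ln t_c/\ln N\to2$ in probability.*

**Theorem 2.** *From a nearest-neighbour tour, $\mathbb EM=\Theta(N)$. From every initial tour, $\mathbb EM=O(N\log N)$. From a uniformly random tour, $\mathbb EM=\Theta(N\log N)$.*

**Theorem 3.** *A deterministic algorithm, making only improving moves, turns any initial tour into a 2-optimal tour in $O(N\log^4N)$ expected time. Arithmetic, square roots and rounding are counted at unit cost.*

Experiments have long suggested that 2-Opt makes few moves [2], but the published bounds are much larger. For random cities in the square, Kern [3] obtained $O(N^{16})$ moves with high probability, and Chandra, Karloff and Tovey [4] obtained $O(N^{10}\log N)$ in expectation. The best published bounds we know are those of Englert, Röglin and Vöcking [5]. They are $O(N^{4+1/3}\log N)$ from any tour, and $O(N^{4+1/3-1/d}\log^2N)$ from an insertion tour. Manthey and van Rhijn [6] improved the bounds for Gaussian perturbations. These results allow any rule for choosing moves, and [5, 6] allow non-uniform cities. Ours concern uniform cities and the stated rules.

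Finding a move is a further cost. De Berg et al. [7] need $O(N\log N)$ time per move after $O(N^2)$ preprocessing, and Lancia and Vidoni [8] study the average cost of finding one best move. Theorem 3 bounds the entire descent.

We use four earlier ideas:

- Packing nearly coincident edges comes from [4].
- Treating several linked moves together, each with a new random city, comes from [5].
- Spatially weighted Lyapunov functions were used for zero-temperature spin systems by De Santis and Newman [9].
- The reduction to dynamic connectivity in Section 6 adapts the method of Dudek, Gawrychowski and Starikovskaya [10] for sorting by reversals.

## 4. Defining the formalism in analogy with statistical physics

The algorithm is a zero-temperature dynamics with the tour length as its energy. The length alone cannot count moves, since gains can be arbitrarily small. We therefore construct another energy which, on average, falls by a constant at each accepted move, apart from "soft" moves that can be counted separately.

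Parameters are fixed in this order: $s_0$ and $\kappa$; then $\eta\le1/12$ and $\theta=\eta/(50d)$; then $k$; and last a large $\rho_0$. The letters $c,C$ denote positive constants. In this section they do not depend on $\rho_0$, except in (3). The letter $\epsilon$ denotes a quantity that tends to zero as $\rho_0\to\infty$, uniformly in $N$, the cities and the tour.

### 4.1 Twins and rich boxes

An edge has *scale* $\lambda\in\{1,2,4,\dots\}$ if $\lambda\le|e|<2\lambda$. For each $\lambda$, partition space into cubical cells of diameter $\lambda/4$. Two directed edges of scale $\lambda$ are in the same *class*, and are called *twins*, if their tails share a cell and their heads share a cell.

The move on two twins is improving, since both new edges have length at most $\lambda/4$. It is not splitting. Let $n(e)$ be the number of tour edges in the class of $e$, with $n(e)=1$ if $|e|<1$.

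Counting cells shows that the edges of scale $\lambda$ with an end in a given ball of radius $r$ occupy at most

$$C_0\bigl(1+(r/\lambda)^d\bigr)\tag{1}$$

classes. All edges of scale $\lambda$ together occupy at most $CN/\lambda^d$ classes. By (1) we can fix a power of two $s_0$ such that the edges with lengths in $[s_0,L]$ and tails in a cube of side $r$ occupy at most

$$C_0\log_2(2L)+r^d/8\tag{2}$$

classes.

For a unit vector $u$, let $W_u=\{v:|v|\le s_0,\ |v|+u\cdot v\le2\kappa\}$. This set shrinks to a segment as $\kappa\to0$. Fix $\kappa\le1$ so that its volume is at most $1/10$.

A city $p$ is *$u$-exposed* if every other city $q$ within $s_0$ of it satisfies $|pq|+u\cdot(q-p)>\kappa$. A *box* is a cube of one of the dyadic subdivisions of $\Omega$. A box of side $r$ is *rich* if, for every $u$, it contains at least $r^d/2$ cities that are $u$-exposed.

**Lemma 1.** *A box $B$ of side $r$ fails to be rich with probability at most $Ce^{-cr^d}$.*

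*Proof.* Assume $r\ge1$, and take a finite $\kappa/s_0$-net of directions. For each $u$ in the net, let $Z$ count the cities $p\in B$ with no other city in $p+W_u$. It suffices to show $Z\ge r^d/2$ for each such $u$.

Let $B^+$ be the $s_0$-neighbourhood of $B$ in $\Omega$. By Chernoff's bound, the number of cities in $B^+$ is within ten per cent of the volume of $B^+$, except with probability $2e^{-cr^d}$. Condition on such a number. Then $\mathbb EZ\ge0.9(1-0.11)r^d\ge0.8r^d$.

The set $W_u$ contains the ball of radius $\kappa$, so the cities counted by $Z$ are $\kappa$-separated. Moving one city therefore changes $Z$ by at most a constant. The bounded differences inequality [11] completes the proof. ∎

Call a move *safe* if it is a move on twins, or a splitting move with $g\ge\kappa/2$.

**Lemma 2.** *There is $C_*$ with the following property. Let $e=(a,b)$ be a tour edge of length $\ell\ge C_*r^2$, where $r\ge1$, and put $u=(b-a)/\ell$. Let $p$ be a $u$-exposed city in a box of side $r$ that meets the middle third of $e$. If the outgoing edge $f=(p,q)$ is shorter than $s_0$, then the move on $e,f$ is splitting and safe.*

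*Proof.* Both $p$ and $q$ are within $h=\sqrt d\,r+s_0$ of the middle third. For large $C_*$, both $u\cdot(p-a)$ and $u\cdot(b-q)$ are at least $\ell/4$. Hence

$$|ap|\le u\cdot(p-a)+2h^2/\ell,\qquad |bq|\le u\cdot(b-q)+2h^2/\ell .$$

For large $C_*$ this gives $g\ge|pq|+u\cdot(q-p)-4h^2/\ell\ge\kappa/2$. Also $x\ge\ell/4\ge42s_0\ln(3\ell)\ge42w$. ∎

### 4.2 A local length scale

For $R\ge1$, an *$R$-coincidence* is either of the following:

- two cities at distance at most $R^{-\eta/2}$;
- four cities $(a,b,p,q)$ of diameter at most $R^{2\theta}$, with $|aq|,|bp|>R^{-\eta/2}$ and $|g|\le R^{-\eta}$.

This notion does not refer to a tour. For $\zeta\in\mathbb Z^d\cap\Omega$ and $R\in\{1,2,4,\dots\}$, call $(\zeta,R)$ *good* if all three conditions below hold, and *bad* otherwise.

1. The number of cities in the ball $B(\zeta,3R^{\eta/d})$ is at most twice its volume.
2. Every box of side at least $R^{\theta/4}$ that meets $B(\zeta,3R)$ is rich.
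3. At most $k$ cities in $B(\zeta,R^{3\theta})$ belong to $R$-coincidences.

**Lemma 3.** *For a sufficiently large constant $k$, the pair $(\zeta,R)$ is bad with probability at most $CR^{-10d}$.*

*Proof.* Conditions 1 and 2 are handled by Chernoff's bound and by Lemma 1 with a union bound.

For condition 3, fix all but one of the cities of a coincidence. We claim that the last is confined to a volume at most

$$A=CR^{2d\theta-\eta/4}.$$

This is clear for a pair. For a quadruple, by symmetry let the last city be $a$. On the sphere $|ab|=t\le R^{2\theta}$, the distance $|ap|\le R^{2\theta}$ lies in an interval of length $2R^{-\eta}$. By the cosine rule and $|bp|>R^{-\eta/2}$, the cosine of the angle at $b$ lies in an interval of length at most $2R^{2\theta-\eta/2}/t$. The angle then lies in an interval of length at most $C(R^{2\theta-\eta/2}/t)^{1/2}$. Multiplying by $Ct^{d-1}$ and integrating over $t$ proves the claim.

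Take $k=4m$. If condition 3 fails, we can choose $m$ coincidences in succession, each containing a *new* city that belongs to none of the earlier ones. They lie in $B(\zeta,2R^{3\theta})$ and involve at most $3m$ further cities. The number of incidence patterns depends only on $m$.

For each pattern, integrate over the new cities in reverse order, and then over the others. As the density is one, the expected number of such configurations is at most

$$C_m(R^{9d\theta}A)^m\le C'_mR^{-3\eta m/100}.$$

Choose $m\ge1000d/(3\eta)$. ∎

Almost surely there are finitely many bad pairs. Define

$$\rho(v)=\max\Bigl\{\rho_0,\ \max_{(\zeta,R)\text{ bad}}\bigl(8R-\tfrac12|v-\zeta|\bigr)\Bigr\},\qquad Y=\sum_{\text{cities }v}\rho(v)^d\ge N.$$

The function $\rho$ is $\frac12$-Lipschitz. If $|v-\zeta|\le\sqrt d$ and $R\ge\rho(v)/4$, then $(\zeta,R)$ is good, since otherwise $\rho(v)\ge8R-\sqrt d/2>4R$.

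A bad pair affects only the cities within $16R$ of $\zeta$, and their number has second moment at most $CR^{2d}$. The Cauchy–Schwarz inequality and Lemma 3 give

$$\mathbb E\sum_v\rho(v)^{2d}\le N\rho_0^{2d}+CN\sum_RR^{2d}R^dR^{-5d}\le CN .$$

Consequently

$$\mathbb EY\le CN,\qquad\mathbb EY^2\le CN^2.\tag{3}$$

Condition 1, applied with $r^{d/\eta}/2<R\le r^{d/\eta}$, gives

$$\#\{\text{cities within }r\text{ of }v\}\le Cr^d\qquad\text{for }v\in\Omega,\ r\ge\rho(v)^{\eta/d}.\tag{4}$$

The constant in (4) depends only on $d$. For the rest of this section the cities are fixed.

### 4.3 The energy

For an edge $e=ab$, put

$$\sigma(e)=|e|+\rho(a)+\rho(b),\qquad\phi(e)=|e|\,\sigma(e)^\eta,\qquad\Phi(T)=\sum_{e\in T}\phi(e).$$

Define $\sigma'$ and $\Phi'$ in the same way from $\rho'=\rho^{\eta/d}$, which is also $\frac12$-Lipschitz. Our energy is $H=\Phi+\Phi'$. Since $\phi\le\sigma^{1+\eta}$,

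$$0\le H(T)\le C\sum_{e\in T}|e|^{1+\eta}+CY.\tag{5}$$

For an improving move, $\sigma$ and $\sigma'$ refer to the longer removed edge $e$, and $\Delta$ denotes the decrease of $H$.

An edge is *long* if $|e|>\sigma(e)^\theta$. Long edges have length greater than $\rho_0^\theta$. An improving move is *local* if $e$ is not long. It is *soft* if it is local and $g<\sigma^{-\eta}$. Every other improving move is *firm*. For large $\rho_0$, safe moves are firm.

If $v$ is an end of an edge that is not long, or a city of a local move, the Lipschitz property gives $|\sigma-2\rho(v)|\le3\sigma^\theta$. Hence

$$\rho(v)\le\sigma\le3\rho(v).\tag{6}$$

**Lemma 4.** *For an improving move:*

- *(a) always, $\Delta\ge-14\eta\,\ell^\eta w$;*
- *(b) if it is splitting, $\Delta\ge\sigma^\eta g+\frac16\eta\,x\ell\,(\sigma^{\eta-1}+\sigma'^{\,\eta-1})$;*
- *(c) if it is a move on twins, $\Delta\ge\frac12(\phi(e)+\phi(f))$;*
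- *(d) if it is local, $\Delta\ge\sigma^\eta g-\epsilon$.*

*Proof.* Since $x-\ell<s-y$ and $|bp|\le s+y$, we have $\sigma(ap)-\sigma\le(3s-y)/2$. Likewise $\sigma(bq)-\sigma\le(3s-x)/2$. Concavity of $t^\eta$ gives

$$\phi(ap)+\phi(bq)\le(x+y)\sigma^\eta+\eta\sigma^{\eta-1}(3s\ell-xy).$$

Next, $\sigma-\sigma(f)\le\ell-s+(x+y)/2\le2\ell$. If $\sigma\ge4\ell$, this gives $\ln(\sigma/\sigma(f))\le4\ell/\sigma$. If $\sigma<4\ell$, we use $\ln(\sigma/\sigma(f))\le\ln(3\ell/s)$. In both cases the logarithm is at most $(4\ell/\sigma)\ln(3\ell/s)$. From $e^{-t}\ge1-t$ we get

$$\phi(f)\ge s\sigma^\eta-4\eta\sigma^{\eta-1}\ell w.$$

Thus $\Phi$ decreases by at least

$$\sigma^\eta g+\eta\sigma^{\eta-1}(xy-7\ell w).\tag{7}$$

The same holds for $\Phi'$ with $\sigma'$ in place of $\sigma$.

Part (a) follows from $\sigma,\sigma'\ge\ell$. For (b), we have $s\le x\le y$, so $\ell\le x+s+y\le3y$ and $xy-7\ell w\ge x\ell/6$.

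For (d), we have $\ell w\le2\sigma^{2\theta}$, and (6) gives $\sigma\ge\sigma'\ge(\sigma/3)^{\eta/d}$. The negative terms therefore total at most $C\sigma^{2\theta-\eta(1-\eta)/d}\le\epsilon$.

For (c), $|ap|\le|e|/4$ and $\sigma(ap)\le2\sigma(e)$, so $\phi(ap)\le\phi(e)/2$. Similarly $\phi(bq)\le\phi(f)/2$. The same argument shows that $\Phi'$ decreases. ∎

### 4.4 Long edges

For a given tour, define

$$P=\sum_e(n(e)-1)\phi(e),\qquad F=\sum_{e\text{ long}}\phi(e).$$

Let $G$ be the sum of $\Delta$ over the non-local splitting moves, and $G_*$ the sum over those that are safe. By Lemma 4(b), $0\le G_*\le G$.

**Lemma 5.** *$F\le P+G_*$. In particular, a tour with no safe move has no long edge.*

*Proof.* Call a city *active* if its outgoing edge is long or has a twin. Then

$$\sum_{p\text{ active}}\rho(p)^\eta\le P+F.$$

Let $e=(a,b)$ be long, with direction $u$. Consider the boxes of side $r\in(\ell^{1/3}/2,\ell^{1/3}]$ that meet its middle third. There are at least $c\ell/r$ of them. They are rich, by condition 2 with $\zeta$ near $a$ and $\sigma/2<R\le\sigma$. Each city $p$ in them has $|ap|\le\ell$, so

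$$\rho(p)\le\sigma\le2\ell+2\rho(p)\le4\ell\rho(p).$$

If the outgoing edge of such a city is not long, (6) bounds its length by $(3\sigma)^\theta\le2\ell$. By (2), each box therefore contains at most $C_0\log_2(4\ell)+r^d/8\le r^d/4$ inactive cities whose outgoing edge has length at least $s_0$.

By Lemma 2, each of the other $u$-exposed cities is active or gives a safe splitting move with $e$. Over all the boxes there are at least $c\ell r^{d-1}\ge c\ell^{4/3}$ such cities. Each of these moves has $\Delta\ge\kappa\sigma^\eta/2$. Writing $G_*(e)$ for the part of $G_*$ whose longer edge is $e$, we obtain

$$\phi(e)=\ell\sigma^\eta\le C\ell^{-1/3}G_*(e)+C\ell^{\eta-1/3}\sum_{p\text{ active},\ |ap|\le\ell}\rho(p)^\eta .$$

Sum this over the long edges with $n(e)\le|e|^{1/6}$. By (1), a given city $p$ appears for at most $C\lambda^{1/6}$ such edges of scale $\lambda$. Its total coefficient is at most

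$$C\sum_{\lambda\ge\rho_0^\theta/2}\lambda^{\eta-1/6}\le\epsilon .$$

Every other long edge satisfies $\phi(e)\le\epsilon(n(e)-1)\phi(e)$. Altogether $F\le\epsilon(G_*+P+F)$, and the lemma follows. ∎

The moves still to be controlled are the improving ones that are neither local nor splitting. Let $J$ be the sum of $\ell^\eta(1+w)$ over these moves.

**Lemma 6.** *$J\le C_1(P+F)$, where $C_1$ depends only on $d$.*

*Proof.* If $s<1$, then $x<42\ln(3\ell)\le\sigma^{\eta/d}$ for large $\rho_0$. By (4), each long edge is the longer edge of at most $C\sigma^\eta$ such moves. Each contributes at most $C\ell$, so together they contribute at most $CF$.

Now let $f$ belong to a class $\beta$ of scale $\lambda$ and size $n_\beta$, and let $e$ have scale $\mu=2^j\lambda$, with $j\ge0$. Then both $w$ and $x$ are at most $C(j+1)\lambda$.

Let $m_{\beta j}$ be the number of long edges of scale $\mu$ that form such a move with some edge of $\beta$. Their contribution is at most $C(j+1)\mu^\eta\lambda\,m_{\beta j}n_\beta$. Write $n_\beta=(n_\beta-1)+1$ and use $m_{\beta j}\le m_{\beta j}^2$. The inequality of arithmetic and geometric means gives

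$$\mu^\eta\lambda\,m_{\beta j}n_\beta\le2\cdot2^{-j/3}\bigl[\mu^{1+\eta}m_{\beta j}^2+\lambda^{1+\eta}(n_\beta-1)^2\bigr].$$

For fixed $j$, the second terms in the bracket sum over $\beta$ to at most $P$.

The edges counted by $m_{\beta j}$ all have an end within $C\mu$ of one point, so by (1) they occupy a bounded number of classes. By Cauchy–Schwarz, $m_{\beta j}^2\le C\sum n(e)$, summed over these edges. Again by (1), each long edge is counted for at most $C(j+1)^d$ classes $\beta$. The first terms thus sum to at most $C(j+1)^d(P+F)$.

Since $\sum_j(j+1)^{d+1}2^{-j/3}$ converges, the lemma follows. ∎

We now fix $\eta=\min\{1/12,\ 1/(112C_1)\}$.

### 4.5 Soft moves

**Lemma 7.** *Put $S=2^{9k^2}$. In any sequence of improving moves, the numbers of soft and firm moves satisfy*

$$M_{\rm soft}\le S(N+4M_{\rm firm}).$$

*Proof.* Whether a move is soft depends only on its ordered quadruple of cities. Consider all quadruples that would give soft moves, and group them into *clusters* connected through shared cities.

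Take a city $v_0$ of a cluster, a lattice point $\zeta\in\Omega$ within $\sqrt d$ of it, and a dyadic $R$ with $\rho(v_0)/4\le R<\rho(v_0)/2$. Then $(\zeta,R)$ is good, and $R\le\rho\le5R$ on $B=B(\zeta,R^{3\theta})$. Call a city *marked* if it belongs to an $R$-coincidence.

By (6), a soft quadruple that meets $B$ has diameter at most $2(15R)^\theta\le R^{2\theta}$, and $0<g<R^{-\eta}$. So either it is a coincidence itself, or one of the pairs $\{a,q\}$, $\{b,p\}$ is. In every case, each of its edges $ab,pq,ap,bq$ has a marked end.

If the cluster left $B$, a chain of its quadruples would cross from $v_0$ to the boundary. Marked cities of consecutive quadruples are at most $2R^{2\theta}$ apart, so $B$ would contain at least $R^\theta/4>k$ of them. This contradicts condition 3. The cluster therefore lies in $B$, and its set $V$ of marked cities has size at most $k$.

Define the *state* of the cluster to be the set of tour edges with an end in $V$. These edges have at most $3k$ ends. A soft move of the cluster keeps this set of ends fixed and strictly reduces the total length of the state. Soft moves of other clusters leave the state unchanged.

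The cluster can thus make at most $S$ moves between firm moves that involve its cities. There are at most $N$ clusters, and a firm move involves at most four of them. ∎

### 4.6 The rate of dissipation

Let $D(T)$ be the sum of $\Delta$ over all improving moves of $T$. Split $I=I_{\rm firm}+I_{\rm soft}$.

**Lemma 8.** *For every tour and every $\xi\ge1$,*

$$D\ge c\,(P+G+I_{\rm firm})-\epsilon I_{\rm soft},\tag{8}$$

$$I\le CY\xi^d+C(P+G)\,\xi^{-1-\eta}.\tag{9}$$

*Proof.* Let $I_0$ count the firm local moves that are not on twins. Each has $\Delta\ge1/2$. Lemma 4 gives

$$D\ge\tfrac12P+G+\tfrac12I_0-14\eta J-\epsilon I_{\rm soft}.$$

By Lemmas 5 and 6, $J\le2C_1(P+G)$, so $14\eta J\le(P+G)/4$.

It remains to count the other firm moves. At most $P/2$ are on twins, and at most $J$ are non-local and non-splitting. By (4), at most $CF$ non-local splitting moves have $x\le\sigma^{\eta/d}$. The remaining non-local splitting moves have $\sigma'\le\ell+2x\le3\ell$, so each has $\Delta\ge\eta/18$ by Lemma 4(b). Hence $I_{\rm firm}\le I_0+C(P+G)$, which proves (8).

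For (9), note that a given pair of cities is a new edge in at most two moves. By (4), at most $CY\xi^d$ improving moves have $x\le\xi\rho(a)$.

Every other improving move has $\ell\ge x>\xi\rho(a)$. Then $\sigma\le4\ell$, so the move is non-local. If it is splitting, it contributes at least $\eta\xi^{1+\eta}/24$ to $G$. If not, it contributes at least $\xi^{1+\eta}/42$ to $J$. This proves (9). ∎

Finally, we fix $\rho_0$ so large that all the preceding estimates hold and $8\epsilon S\le\min\{c,\kappa/2\}$, with $c$ as in (8).

## 5. Locating the onset of critical slowing down

We now prove Theorems 1 and 2. Until the averages over cities are taken, expectations are conditional on the cities and the initial tour.

**Short initial tours.** One trial lowers $H$ by $D/K$ on average. It makes a firm move with probability $I_{\rm firm}/K$, and a soft move with probability $I_{\rm soft}/K$. Sum (8) over all trials. The sums converge because there are finitely many tours. Since $H\ge0$,

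$$H(T_0)\ge\frac cK\sum_t\mathbb E(P+G)(T_t)+c\,\mathbb EM_{\rm firm}-\epsilon\,\mathbb EM_{\rm soft}.$$

Lemma 7 now gives

$$\mathbb EM+\frac1K\sum_t\mathbb E(P+G)(T_t)\le C\,(H(T_0)+N).\tag{10}$$

Call a tour *sparse* if every class has at most two edges. For such a tour,

$$\sum_e|e|^{1+\eta}\le N+CN\sum_\lambda\lambda^{1+\eta-d}\le CN,$$

so $H\le CY$ by (5). A nearest-neighbour tour is sparse. Indeed, if $a$ is visited before $p$, then the outgoing edge $(a,b)$ has $|ab|\le|ap|$, so there are no twins. By (10) and (3), $\mathbb EM=O(N)$ from this start.

**Arbitrary initial tours.** Put $\omega=H/Y$ and $\xi=\omega^{1/(1+\eta)}$. Suppose that $\omega\ge\omega_0$, a large constant. By (5), $\sum_e|e|^{1+\eta}\ge cY\omega$. For a small constant $c'$, edges shorter than $2c'\xi$ contribute at most half of this.

Summing over the occupied classes $\beta$ of scale $\lambda_\beta\ge c'\xi$, we therefore have

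$$\sum_\beta n_\beta\lambda_\beta^{1+\eta}\ge cY\omega,\qquad\sum_\beta\lambda_\beta^{1+\eta}\le CN\omega\,\xi^{-d}.$$

For large $\omega_0$ the first bound persists, with a smaller $c$, when $n_\beta$ is replaced by $n_\beta-1$. By Cauchy–Schwarz,

$$P\ge\sum_\beta(n_\beta-1)^2\lambda_\beta^{1+\eta}\ge cY\omega\,\xi^d .$$

Then (9) gives $I\le C(P+G)/\omega$, and for large $\omega_0$ (8) gives $D\ge c(P+G)$. Since $\xi^d\ge\omega$,

$$D\ge c\,\omega I\qquad\text{and}\qquad D\ge cY\omega^2.$$

We apply these to two non-negative concave functions of $\omega$. By the first inequality, $\ln(1+\omega)$ falls on average by at least $c/Y$ per accepted move. By the second, $\omega/(1+\omega)$ falls on average by at least $c/N^2$ per trial. Initially $\omega\le CN$, by (5). Reaching $\omega<\omega_0$ thus takes at most $CY\ln N$ accepted moves and at most $CN^2$ trials, in expectation.

By (10), at most $CY$ further moves are expected. Averaging over the cities gives $\mathbb EM=O(N\log N)$. A trial made while $I\ge m$ succeeds with probability at least $m/K$, so

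$$\mathbb E\,\#\{t:I(T_t)\ge m\}\le CN^2+CN^3/m.\tag{11}$$

Taking $m=\delta N$ gives $\mathbb E\,t_c\le CN^2/\delta$.

**Lower bounds from a nearest-neighbour tour.** In a coordinate plane take the points

$$p_0=(0,1),\quad p_1=(2,0),\quad p_2=(-3,0),\quad p_3=(8,0),$$

together with their mirror images in the horizontal line at height $100$. Centre this pattern in a cube of side $1000$. Call the cube a *trap* if it contains exactly eight cities, one within $1/10$ of each point.

Pack $\Omega$ with $\Theta(N)$ disjoint cubes of this size. The probability that a given cube is a trap tends to a positive constant, and the events for two cubes are asymptotically independent. By Chebyshev's inequality, there is $\delta_0\in(0,1]$ such that at least $2\delta_0N$ traps exist with probability $1-o(1)$.

When the nearest-neighbour tour first reaches a trap, it visits all four cities of one half. It then enters the other half at the city corresponding to $p_0$, and continues through $p_1,p_2,p_3$. The last three choices have margins greater than $0.8$, so they survive the displacements. The move on $(p_0,p_1),(p_2,p_3)$ has gain at least

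$$\sqrt5+11-\sqrt{10}-6-0.8>3.$$

This move remains available while the three edges of the path survive. Each accepted move destroys at most two such paths. Hence $M\ge\delta_0N$ with probability $1-o(1)$, and $\mathbb EM=\Omega(N)$.

Given this many traps, $t_c\le\tau N^2$ requires at least $\delta_0N/2$ accepted moves in the first $\tau N^2$ trials. By (9), (10) and (3), the expected number of moves accepted in those trials is at most

$$CN(\tau\xi^d+\xi^{-1}).$$

Take $\xi=\tau^{-1/(d+1)}$. Markov's inequality gives the probability bound of Theorem 1.

**Lower bounds from a random tour.** The expected number of pairs of cities within distance $\xi$ is at most $CN\xi^d$. A given pair is an initial edge with probability $2/(N-1)$, and a trial creates it with probability at most $2/K$. For $t\ge N$, let $Z_t$ count the pairs within distance $\xi$ that have been tour edges by time $t$. Then

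$$\mathbb EZ_t\le C\xi^dt/N.$$

If $Z_t\le N/2$, every tour up to time $t$ has at least $N/2$ edges longer than $\xi$. These occupy at most $CN/\xi^d$ classes. For $\xi$ above a constant, convexity shows that they include at least $cN\xi^d$ pairs of twins, so $I\ge cN\xi^d$.

Taking $\xi$ to be a large constant gives $\Pr(t_c\le\tau N^2)\le C\tau$ for $N\ge1/\tau$.

Taking instead $\xi^d=c'N^2/t$, with $c'$ small, makes $\Pr(Z_t\le N/2)\ge1/2$. This gives $\mathbb EI(T_t)\ge cN^3/t$ for $N\le t\le cN^2$, and therefore

$$\mathbb EM=\frac1K\sum_t\mathbb EI(T_t)\ge cN\ln N .$$

Theorems 1 and 2 are proved. ∎

## 6. Avoiding the slow regime

We prove Theorem 3. The tour is stored in a search tree with reversal bits, which performs a move or reports the orientation of an edge in $O(\log N)$ amortized time [12].

**Making the tour sparse.** Store the edges of length at least $1$ in a dictionary, keyed by their scale and the unordered pair of cells containing their ends. If three edges share a key, two of them are twins, and we make their move.

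Each such move lowers $\sum_e\ln(1+|e|)$ by at least $2\ln(8/5)$. After $O(N\log N)$ moves and $O(N\log^2N)$ time, the tour is sparse, so $H\le CY$.

**The rule.** From then on, *make a safe move if there is one, and otherwise make any improving move.* The rule does not require knowledge of $\rho$.

A safe move is firm and has $\Delta\ge\kappa/2$. When there is no safe move, Lemma 5 shows that every improving move is local. By Lemma 4(d), every firm move made under the rule thus has $\Delta\ge\kappa/2$, and every soft move has $\Delta\ge-\epsilon$. Hence

$$\tfrac\kappa2M_{\rm firm}-\epsilon M_{\rm soft}\le CY .$$

By Lemma 7, the rule reaches a 2-optimal tour within $CY$ moves. It remains to find each move quickly.

**When some edge is very long.** Choose a box side $r$ with $A_0\ln N\le r^d<2^dA_0\ln N$, and put $\ell_*=C_*r^2$. Let $\mathcal A$ be the event that every box of side $r$ is rich and contains at most $2r^d$ cities. For a large constant $A_0$, Lemma 1 and Chernoff's bound give $\Pr(\mathcal A^c)\le N^{-10}$.

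Keep a list of the edges longer than $\ell_*$. If $e$ is on the list, examine $e$ and the edges leaving the cities in the box that contains its midpoint. On $\mathcal A$, some pair of these edges gives a safe move. Either Lemma 2 applies, or at least $r^d/2$ of the outgoing edges have length at least $s_0$. In the second case two of them are twins, by (2), if $A_0$ is large.

Testing all pairs takes $O(\log^3N)$ time on $\mathcal A$. If the test fails, we apply the rule by exhaustive search.

**When all edges have length at most $\ell_*$.** The difficulty here is that one reversal can change the availability of many distant moves. Following the idea of [10], we maintain a graph that does not depend on the orientation of the tour.

Its $2N$ nodes are the two directed versions of each tour edge. Joining consecutive directed edges gives two disjoint cycles, one for each orientation. A move replaces four nodes and a bounded number of these links.

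Next consider all nodes $(a,b)$ and $(p,q)$ with four distinct ends, lengths at most $\ell_*$, and

$$|ab|+|pq|>|ap|+|bq|.$$

For each such pair, add a *chord* between $(a,b)$ and $(q,p)$. The replacement by $ap,bq$ is a move exactly when $(a,b)$ and $(p,q)$ lie on the same cycle, that is, when the chord joins the two cycles. So an improving move exists exactly when the graph is connected. A second copy of the graph, with only the chords whose moves would be safe, detects safe moves in the same way.

We maintain both graphs throughout this stage. The deterministic structure of Holm, de Lichtenberg and Thorup [13] keeps a spanning forest in $O(\log^2N)$ amortized time per insertion or deletion of a link or chord. We also store the forest in dynamic trees [14].

If the graph is connected, the forest path from a node $(a,b)$ to the node $(b,a)$ has its ends on different cycles. Bisecting this path with orientation queries finds a chord between the cycles in $O(\log^2N)$ amortized time, as in [10].

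The four cities of a chord are within $2\ell_*$ of one another. On $\mathcal A$, each node therefore has $O(\ell_*^d)=O(\log^2N)$ chords, which are found by scanning nearby boxes. Building the graphs takes $O(N\log^4N)$ time, and each move takes $O(\log^4N)$ amortized time.

The total time is thus $O(Y\log^4N)$ on $\mathcal A$, and it is always $O(YN^3)$. By (3) and Cauchy–Schwarz, its expectation is at most

$$CN\log^4N+CN^3(\mathbb EY^2)^{1/2}N^{-5}=O(N\log^4N).\qquad∎$$

## 7. Discussion and Conclusions

The exponent estimated in [1] is exactly $z=2$, which lies within the error bar reported there. It is the same in every fixed dimension, and for both nearest-neighbour and random starts. The initial tour does affect the useful work: a random start costs a factor of order $\log N$ more accepted moves.

The quadratic time comes from the way moves are proposed. From a nearest-neighbour tour only $\Theta(N)$ trials ever succeed on average, and Theorem 3 shows that a 2-optimal tour can be reached at nearly that cost. Its output is optimal against all $\binom N2$ moves. It need not be the tour that random trials would have reached.

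Some limits should be noted. The constants in our proofs are far too large for numerical prediction. Theorem 1 concerns the onset of slowing down, and does not say that the improvement remaining after $t_c$ is negligible. For the two standard starts, Theorem 1 and (11) with $m=1$ place the expected number of trials until the last accepted move between $cN^2$ and $CN^3$. Its exact order remains open.
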